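\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\om}{\omega}
\newcommand{\cantor}{2^\omega}
\newcommand{\baire}{\omega^\omega}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\BC}{\mathcal{BC}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Pw}{\mathcal{P}(\omega)}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\gle}{\leq^*_w}
\newcommand{\glt}{<^*_w}
\newcommand{\ngle}{\not\leq^*_w}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\nbase}{\mathrm{Nbase}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\fr}{{}^\smallfrown}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
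\newtheorem{question}[theorem]{Question}
\newtheorem*{problem}{The Expansion Problem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Decomposability and generic Muchnik degrees]{Decomposability of existential types and the generic Muchnik degrees of expansions of Cantor and Baire space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a question of Andrews, Miller, Schweber and Soskova by constructing an expansion of Cantor space whose generic Muchnik degree lies strictly between those of Cantor space and Baire space. One binary Borel relation suffices, and our example is the least such expansion. The proof treats the existential type of a tuple as a point of a non-metrizable space, and identifies the intermediate expansions with failures of the Jayne-Rogers decomposition theorem. Using a Borel transition in the codes we also obtain an uncountable chain and an incomparable pair of intermediate expansions. For Baire space the picture is different. No Borel expansion lies strictly between Baire space and the Borel complete degree. For arbitrary expansions the same holds under a determinacy hypothesis, and fails if $V=L$.
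\end{abstract}

\maketitle

\section{Introduction}

A countable structure $\M$ is Muchnik reducible to a countable structure $\N$ if every copy of $\N$ computes a copy of $\M$. Schweber extended this comparison to structures of any size \cite{KMS}. One writes $\M\gle\N$, and says that $\M$ is \emph{generically Muchnik reducible} to $\N$, if the Muchnik reduction holds in some generic extension in which both structures are countable. By Shoenfield absoluteness it then holds in every such extension.

Three degrees recur among the familiar structures of size continuum. The lowest is that of \emph{Cantor space} $\C$, the set $\cantor$ with the predicates ``$x(n)=1$''. Strictly above it is \emph{Baire space} $\B$, the set $\baire$ with the predicates ``$x(n)=m$'', which has the degree of the field of reals \cite{IK,DGM,IKS}. Adding continuous functions to that field does not change its degree \cite{AKKMS}. Higher still is the \emph{Borel complete degree} $\BC$. It is the degree of the expansion of $\C$ by the join and the Turing jump, and it bounds all Borel structures \cite{AKKMS,AMSS}.

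Andrews, Miller, Schweber and Soskova \cite{AMSS} constructed degrees strictly inside both intervals. They also proved that no expansion of $\C$ by countably many unary relations, or by countably many closed relations, lies strictly between $\C$ and $\B$. Assuming $\bD^1_2$-Wadge determinacy, they proved the same for expansions of $\B$ and the interval from $\B$ to $\BC$. Their work left the following open (cf.~\cite{Miller}).

\begin{problem}
Is there an expansion $\M$ of $\C$ with $\C\glt\M\glt\B$? Is there an expansion $\M$ of $\B$ with $\B\glt\M\glt\BC$?
\end{problem}

We settle both parts. Call an expansion of $\C$ \emph{intermediate} if it is as in the first question.

\begin{theorem}\label{thm:main}
There is a binary relation $R$ on $\cantor$, a Boolean combination of closed sets, such that $\M_{\min}=(\C,R)$ is intermediate. Moreover $\M_{\min}\gle\M$ for every expansion $\M$ of $\C$ with $\M\ngle\C$.
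\end{theorem}

The example comes from a characterization of the intermediate expansions. Given $\M$, let $t_n(\bar x)\subseteq\om$ be the set of codes of the existential formulas true of the $n$-tuple $\bar x$. We give $\Pw$ the Scott topology, generated by the sets $\{A:k\in A\}$. Its $\bS^0_2$ sets are the countable unions of differences of open sets. Thus the condition $t_n^{-1}\bS^0_2\subseteq\bS^0_2$ says that preimages of open sets are $\bD^0_2$. As in \cite{GKN}, we write $f\in\dec(\bS^0_1,\bD^0_2)$ if the domain of $f$ is covered by countably many closed sets on each of which $f$ is continuous.

\begin{theorem}\label{thm:char}
Let $\M$ be an expansion of $\C$.
\begin{enumerate}
\item $\M\gle\B$ if and only if every existentially definable set of $\M$ is Borel. This also holds for expansions of $\B$.
\item Suppose that $\M\gle\B$. Then $\B\ngle\M$ if and only if $t_n^{-1}\bS^0_2\subseteq\bS^0_2$ for all $n$.
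\item $\M\gle\C$ if and only if $t_n\in\dec(\bS^0_1,\bD^0_2)$ for all $n$.
\end{enumerate}
\end{theorem}

For functions with metrizable range, the conditions in (2) and (3) are equivalent by the Jayne-Rogers Theorem \cite{JR}. So an expansion is intermediate exactly when its type maps satisfy the hypothesis of that theorem and one of them violates the conclusion. This can happen in many ways.

\begin{theorem}\label{thm:structure}
There is a $\glt$-increasing $\om_1$-sequence of intermediate expansions with no upper bound among the intermediate expansions. There are also two $\gle$-incomparable intermediate expansions.
\end{theorem}

The second part of the problem has a different answer.

\begin{theorem}\label{thm:baire}
\leavevmode
\begin{enumerate}
\item Every expansion of $\B$ by Borel relations has the degree of $\B$ or of $\BC$.
\item Under $\bD^1_2$-Wadge determinacy, no expansion of $\B$ lies strictly between $\B$ and $\BC$.
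\item If $V=L$, then there is a $\bD^1_2$ set $A\subseteq\baire$ with $\B\glt(\B,A)\glt\BC$.
\end{enumerate}
\end{theorem}

Part (1) is a theorem of ZFC. Parts (2) and (3) show that the general question is independent of ZFC, provided that the determinacy hypothesis is consistent. They also show that this hypothesis cannot simply be dropped from the theorem of \cite{AMSS} on unary relations.

Our approach is related to the work of Gregoriades, Kihara and Ng \cite{GKN} on the Decomposability Conjecture. They measure a point of a space by the enumeration degree of its neighborhood basis, and they read decomposability of a function as a reduction between such degrees relative to one oracle. They also show, by Louveau separation, that a condition $f^{-1}\bS^0_m\subseteq\bS^0_n$ always holds Borel-uniformly in the codes. We apply this last argument to the maps $t_n$ in Lemma \ref{lem:bound}. Their remaining tool, a Shore-Slaman Join Theorem for Polish spaces, is not used here. As they point out, it fails for non-metrizable ranges. Their decomposition of first-level Borel functions on $\bD^0_3$ pieces survives for the range $\Pw$ (Proposition \ref{prop:gap}). The improvement to closed pieces is what fails.

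Several other ingredients have precedents. Lemma \ref{lem:listing} forces a generic copy, as in \cite{AKMS}. For $\C$ it amounts to a compactness argument separating $\C$ from $\B$, cf.~\cite{DGM}. For sets of reals it is close to the second level of the complexity profiles of \cite{AMSS}. To that paper we also owe the forward implication of Theorem \ref{thm:char}(1), and the use of Hurewicz's theorem and Wadge's lemma to reach $\B$ and $\BC$. Lemma \ref{lem:copy} is a finite injury argument in the tradition of \cite{MM,AKKMS}.

\subsection*{Notation}

An \emph{expansion} is an expansion of $\C$ or $\B$ by countably many relations, with computable arities. Its domain is denoted by $X$. Formulas are finitary, may use equality, and have no parameters. Structures and spaces belong to the ground model $V$ and are never reinterpreted in generic extensions. Every copy of an expansion computes every real of $V$, so we use such reals freely as oracles.

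A \emph{space} is a second countable Hausdorff space. We write $T_n(\M)$ for $X^n$ with the topology that has the existentially definable sets as a base. This is the topology induced by $t_n$, and it is finer than the ordinary one. The projections $T_m(\M)\to T_n(\M)$ are continuous and open. A set is \emph{locally closed} if it is the intersection of an open set and a closed set.

A \emph{refinement} of a compact metrizable space is a finer second countable topology $\tau$. In this context topological words refer to the ordinary topology unless they are prefixed by $\tau$. A $\tau$-compact set is closed, and the two topologies agree on it. Hence, for $X=\cantor$, we have $t_n\in\dec(\bS^0_1,\bD^0_2)$ exactly when $T_n(\M)$ is $K_\sigma$.

We use two classical theorems.
\begin{itemize}
\item (Jayne-Rogers \cite{JR}.) If $f$ maps an analytic subset of a Polish space to a separable metrizable space, and preimages of $F_\sigma$ sets are relatively $F_\sigma$, then $f\in\dec(\bS^0_1,\bD^0_2)$.
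\item (Hurewicz, see \cite[21.18]{Kechris}.) An analytic subset of a Polish space which is not $F_\sigma$ contains a relatively closed copy of $\baire$.
\end{itemize}

\subsection*{Outline}

Section \ref{sec:listing} translates generic Muchnik reducibility into topology. Theorem \ref{thm:char} is proved in Section \ref{sec:char}, Theorem \ref{thm:main} in Section \ref{sec:least}, Theorem \ref{thm:structure} in Section \ref{sec:transition}, and Theorem \ref{thm:baire} in Section \ref{sec:baire}. We end with two questions.

\section{Listings and copies}\label{sec:listing}

\subsection{The Listing Lemma}

Let $Y$ be a nonempty space with a base $(U_k)_{k\in\om}$, and put $\nbase(y)=\{k:y\in U_k\}$. A \emph{listing} of $Y$ is a subset of $\om\times\om$ whose columns are exactly the sets $\nbase(y)$ for $y\in Y$, with repetitions allowed. An expansion $\N$ \emph{lists} $Y$ if, in every generic extension in which $X$ is countable, each copy of $\N$ enumerates a listing of $Y$.

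\begin{definition}
$\LL(\N)$ is the class of spaces that are countable unions of continuous images of locally closed subsets of the spaces $T_n(\N)$.
\end{definition}

This class contains $X$ with its ordinary topology. It is closed under continuous images, locally closed subspaces and countable sums. It is closed under finite products, because $T_{n+m}(\N)$ is finer than $T_n(\N)\times T_m(\N)$.

The structures $\C$ and $\B$ eliminate quantifiers. For them $T_n$ is the finite sum, over all patterns of equalities, of the corresponding sets of tuples with their ordinary topologies. So $\LL(\C)$ contains all compact metrizable spaces and consists of $K_\sigma$ spaces, while $\LL(\B)$ consists of the continuous images of Polish spaces.

\begin{lemma}[The Listing Lemma]\label{lem:listing}
An expansion $\N$ lists $Y$ if and only if $Y\in\LL(\N)$. Consequently $\M\gle\N$ implies $\LL(\M)\subseteq\LL(\N)$.
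\end{lemma}

\begin{proof}
Suppose that $\N$ lists $Y$. Force with finite injective tuples from $X$, ordered by extension. The generic bijection $\om\to X$ gives a copy of $\N$. Fix a condition $p$ and an index $e$ such that $p$ forces that the $e$-th set enumerated by this copy is a listing of $Y$.

For a condition $\bar x$, let $E_i(\bar x)$ be the set of $k$ such that some extension of $\bar x$ forces $k$ into column $i$. An enumeration uses finitely many atomic facts. Hence $\{\bar x\in X^n:k\in E_i(\bar x)\}$ is a union of existentially definable sets. It follows that
\[
K_{n,i}=\{\bar x\in X^n:\bar x\text{ is a condition extending }p,\ (\forall k,l\in E_i(\bar x))\ U_k\cap U_l\neq\emptyset\}
\]
is locally closed in $T_n(\N)$.

Let $\bar x\in K_{n,i}$. The conditions deciding which point is described by column $i$ are dense below $\bar x$. Since $Y$ is Hausdorff, they all decide on the same point $g_{n,i}(\bar x)$. Therefore $E_i(\bar x)=\nbase(g_{n,i}(\bar x))$, and so $g_{n,i}$ is continuous. Finally, for each $y\in Y$ some condition $\bar x$ extending $p$ forces some column $i$ to be $\nbase(y)$. Then $\bar x\in K_{|\bar x|,i}$ and $g_{|\bar x|,i}(\bar x)=y$. Thus $Y\in\LL(\N)$.

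Conversely, let $Y$ be the union of the ranges of countably many continuous maps $g:O\cap F\to Y$, with $O$ open and $F$ closed in some $T_n(\N)$. For each of them choose open sets $O_k$ with $g^{-1}[U_k]=O\cap F\cap O_k$. Take an oracle in $V$ which codes all these open and closed sets. We also let it decide which finite intersections of the $U_k$ are nonempty, and give $\nbase(y)$ for a point $y$ in each nonempty one.

Given a copy of $\N$, start a new column whenever a tuple $\bar a$ is seen to be in one of the sets $O$. We repeat tuples, so that there are infinitely many columns. Put $k$ into the column when $\bar a$ is seen to be in $O_k$, provided that $U_k$ meets the intersection of the basic sets already put there. If $\bar a$ is ever seen to be outside $F$, abandon it and complete the column to $\nbase(y)$ for a point $y$ of the current intersection. If this never happens, the column is $\nbase(g(\bar a))$. The result is a listing of $Y$.
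\end{proof}

\subsection{The Copy Lemma}

A \emph{record} for a tuple $\bar x$ of $\M$ is a sequence of tuples extending $\bar x$ with the following property. Whenever $\psi$ is quantifier-free and $\M\models\exists\bar y\,\psi(\bar x,\bar y)$, where $\bar y$ may be empty, some term of the sequence satisfies $\psi$. We call $\bar x$ the \emph{head} of the record.

An oracle \emph{presents} a tuple if it computes its length and enumerates its existential type. It then computes the atomic diagram of the tuple, and in particular the digits of its entries. It presents a record if it presents the head and, uniformly, all the terms.

\begin{lemma}[The Copy Lemma]\label{lem:copy}
Let $\M$ be an expansion. Suppose that an oracle uniformly presents a sequence of records, and that every nonempty tuple of $\M$ is the head of one of them. Then this oracle computes a copy of $\M$.
\end{lemma}

\begin{proof}
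The heads of length one give an enumeration $z_0,z_1,\dots$ of $X$. At each stage we have the following data:
\begin{itemize}
\item a finite part $\delta(v_0,\dots,v_{m-1})$ of the diagram under construction, which asserts that the $v_i$ are distinct;
\item presented tuples $u_0,\dots,u_l$ of length at most $m$, with $u_0$ empty;
\item indices $c_0,\dots,c_l$ of records.
\end{itemize}
We maintain the condition
\[
\M\models\exists\bar y\ \delta(u_j,\bar y)\qquad\text{for all }j\leq l. \tag{$*$}
\]
Call $c_j$ \emph{correct} if the head of record $c_j$ is $u_j\fr z_j$. Some index is correct, and an incorrect one is eventually recognized by comparing lengths and digits. We begin with empty $\delta$ and $l=c_0=0$. At stage $s$ we search for one of the following events.

(A) \emph{Some $c_j$ is seen to be incorrect.} We then discard all $u_i$ and $c_i$ with $i>j$, and increase $c_j$ by one. The diagram is unchanged.

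(B) \emph{Record $c_l$ has a term $\bar v\fr z\fr\bar y$ with $|\bar v|=|u_l|$ and $\M\models\delta(\bar v,\bar y)$, which passes the following test.} Let $u$ be $\bar v\fr\bar y$, followed by $z$ if $z$ does not occur in it. Let $\delta'$ be $\delta$ together with the true atomic diagram of $u$ for equality and the first $s$ relation symbols. The test is that $(*)$ is seen to hold for $\delta'$, by enumerating the types of $u_1,\dots,u_l$. We then replace $\delta$ by $\delta'$, and put $u_{l+1}=u$ and $c_{l+1}=0$.

Before starting the search we check the first $s$ digits for all $j\leq l$. If this reveals an incorrect index, we take (A) for the least such $j$.

Every stage ends. Indeed, if some $c_j$ is incorrect, then (A) is available. Otherwise each $u_j$ is an initial segment of $u_{j+1}$, and by $(*)$ record $c_l$ has a term satisfying $\delta$ as required. The resulting $u$ extends every $u_j$, so it passes the test.

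Suppose that $u_0,\dots,u_j$ have become permanent and that $c_0,\dots,c_{j-1}$ are correct. Then $c_j$ increases until it reaches the least correct index, and stays there. At that point (B) defines $u_{j+1}$, which is permanent, extends $u_j$ and contains $z_j$. By induction, the union of the permanent tuples is a bijection $\om\to X$. Event (B) occurs infinitely often, so the union of the $\delta$'s is a complete atomic diagram on $\om$, and it is computable from the oracle. By $(*)$, applied to long permanent tuples, the bijection is an isomorphism onto $\M$.
\end{proof}

\begin{corollary}\label{cor:upper}
Let $\M$ and $\N$ be expansions. Then $\M\gle\N$ in each of the following cases.
\begin{enumerate}
\item The existentially definable sets of $\M$ are Borel, and $\baire\in\LL(\N)$.
\item The existentially definable sets of $\M$ are $\bD^1_2$, and $\LL(\N)$ contains all $\bS^1_2$ subsets of $\baire$.
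\end{enumerate}
In particular $\B\gle\N$ if and only if $\baire\in\LL(\N)$.
\end{corollary}

\begin{proof}
Let $\Omega\subseteq\baire$ be the set of codes of records of $\M$, where a code includes the characteristic functions of the existential types of the head and of all the terms. This set is obtained by countable Boolean operations from continuous preimages of existentially definable sets. It is therefore Borel in case (1) and $\bD^1_2$ in case (2). In both cases $\Omega\in\LL(\N)$. Apply Lemmata \ref{lem:listing} and \ref{lem:copy}.
\end{proof}

\section{Existential types and decomposability}\label{sec:char}

\begin{lemma}\label{lem:JR}
Let $\tau$ be a refinement of a compact metrizable space, all of whose open sets are $\bD^0_2$. Let $K$ be $\tau$-locally closed, and let $g$ be a $\tau$-continuous map from $K$ to a separable metrizable space. Then $K$ is a countable union of compact sets on each of which $g$ is continuous.
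\end{lemma}

\begin{proof}
The set $K$ and the preimages of closed sets are $\tau$-locally closed, hence $K_\sigma$. Apply the Jayne-Rogers Theorem.
\end{proof}

For a refinement $\tau$ of $(\cantor)^m$ put $F_0=(\cantor)^m$ and
\[
F_{\alpha+1}=F_\alpha\setminus\bigcup\{U: U\text{ is clopen and }U\cap F_\alpha\text{ is $\tau$-compact}\},
\]
taking intersections at limits. The sequence stabilizes at a countable stage, on a closed set $F_\infty$. By the Baire category theorem, $\tau$ is $K_\sigma$ if and only if $F_\infty=\emptyset$.

The next lemma is modeled on the classical fact that open maps on complete spaces are compact-covering.

\begin{lemma}[The Covering Lemma]\label{lem:cover}
Let $\M$ be an expansion of $\C$ such that $T_m(\M)$ is $K_\sigma$, and let $\pi:T_m(\M)\to T_n(\M)$ be the projection. If $L$ is compact in $T_n(\M)$, $W$ is open in $T_m(\M)$ and $L\subseteq\pi[W]$, then there is $Q\subseteq W$, compact in $T_m(\M)$, with $L\subseteq\pi[Q]$.
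\end{lemma}

\begin{proof}
Write $\tau$ for the topology of $T_m(\M)$. We use induction on the least $\alpha$ with $W\cap F_\alpha=\emptyset$. It suffices to cover a relatively clopen neighborhood in $L$ of a given $x\in L$.

Choose $w\in W$ with $\pi(w)=x$, and $\beta<\alpha$ with $w\in F_\beta\setminus F_{\beta+1}$. There is a clopen $U\ni w$ such that $Q^*=U\cap F_\beta$ is $\tau$-compact and contained in $W$. Since $\pi$ is open, we may shrink $L$ so that $L\subseteq\pi[W\cap U]$. By second countability and compactness there are $\tau$-open sets
\[
W\cap U=O_0\supseteq O_1\supseteq\dots\supseteq Q^*
\]
such that every $\tau$-open superset of $Q^*$ contains some $O_k$.

Partition $L\setminus\pi[Q^*]$ into countably many sets $L_i$ that are clopen in $L$. Let $k(i)$ be the largest $k\leq i$ with $L_i\subseteq\pi[O_k]$. For each $k$, the compact set $L\setminus\pi[O_k]$ meets only finitely many $L_i$. So $k(i)\geq k$ for all but finitely many $i$.

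The $\tau$-open set $O_{k(i)}\setminus Q^*$ misses $F_\beta$, and its projection contains $L_i$. By induction it has a $\tau$-compact subset $Q_i$ with $L_i\subseteq\pi[Q_i]$. Every $\tau$-open superset of $Q^*$ contains all but finitely many $Q_i$. Hence $Q=Q^*\cup\bigcup_iQ_i$ is $\tau$-compact, and it is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
(1) If $\M\gle\B$, then $T_n(\M)\in\LL(\B)$ is a continuous image of a Polish space. Its open sets and its closed sets are then analytic in the ordinary topology, so they are Borel. The converse is Corollary \ref{cor:upper}(1).

(2) Suppose that all open subsets of all $T_n(\M)$ are $\bD^0_2$. By Lemma \ref{lem:JR}, every metrizable space in $\LL(\M)$ is $K_\sigma$. Hence $\baire\notin\LL(\M)$ and $\B\ngle\M$. Now suppose that an open subset of $T_n(\M)$ is not $\bD^0_2$. It is Borel by (1). By Hurewicz's theorem, this set or its complement contains a relatively closed copy of $\baire$. Thus $\baire\in\LL(\M)$ and $\B\gle\M$.

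(3) If $\M\gle\C$, then $T_n(\M)\in\LL(\C)$ is $K_\sigma$. Conversely, suppose that every $T_n(\M)$ is $K_\sigma$, and let $L$ be a nonempty compact subset of $T_n(\M)$. Consider the pairs $(\psi,U)$ such that $\psi(\bar x,\bar y)$ is quantifier-free, $U$ is clopen and meets $L$, and every tuple in $L\cap U$ satisfies $\exists\bar y\,\psi$. For each such pair, Lemma \ref{lem:cover} gives a set $Q_{\psi,U}$ of solutions of $\psi$ which is compact in the existential topology and whose projection contains $L\cap U$. Put
\[
\Omega_L=\Big\{(\bar x,(w_{\psi,U}))\in L\times\prod_{(\psi,U)}Q_{\psi,U}:\ w_{\psi,U}\text{ extends }\bar x\text{ whenever }\bar x\in U\Big\}.
\]
This is a compact metrizable space, and it projects onto $L$.

The two topologies agree on $L$. So if $\bar x\in L$ satisfies $\exists\bar y\,\psi$, then $\bar x\in U$ for one of our pairs $(\psi,U)$. Hence, for each point of $\Omega_L$, the tuples $w_{\psi,U}$ with $\bar x\in U$ form a record for $\bar x$. An enumeration of the neighborhood basis of the point uniformly presents this record.

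Choose countably many sets $L$ covering all the $T_n(\M)$. The sum of the spaces $\Omega_L$ is in $\LL(\C)$. Lemmata \ref{lem:listing} and \ref{lem:copy} give $\M\gle\C$.
\end{proof}

\section{The least intermediate expansion}\label{sec:least}

\subsection{Coding a topology}

A \emph{family} is a sequence $\D=(D_k)_{k\in\om}$ of $G_\delta$ subsets of $\cantor$ with meager union. It is \emph{scattered} if every $D_k$ is countable. Let $Y_\D$ be $\cantor$ with the topology generated by the clopen sets and the sets $\cantor\setminus D_k$. Let $\M_\D=(\C,R_\D)$, where
\[
R_\D=\{(1x,\ 0^{k+1}1x):k\in\om,\ x\in\cantor\setminus D_k\}.
\]
The point of this coding is that $x\notin D_k$ has an existential witness, whereas $x\in D_k$ is not announced by any witness.

\begin{lemma}[The Coding Lemma]\label{lem:coding}
Let $\D$ be a family.
\begin{enumerate}
\item For every expansion $\N$, we have $\M_\D\gle\N$ if and only if $Y_\D\in\LL(\N)$. In particular $\M_\D\gle\B$.
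\item Every space in $\LL(\M_\D)$ is a countable union of continuous images of locally closed subsets of finite powers of $Y_\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $1x\mapsto x$ is continuous from a clopen subset of $T_1(\M_\D)$ onto $Y_\D$. So $Y_\D\in\LL(\M_\D)$, which gives the forward implication in (1).

The connected components of $R_\D$ are the \emph{stars}
\[
S_x=\{1x\}\cup\{0^{k+1}1x:x\notin D_k\},
\]
the singletons $\{0^{k+1}1x\}$ with $x\in D_k$, and $\{0^\om\}$. In the first two cases call $x$ the \emph{base} of the component. A tuple $\bar a$ is determined by the bases $y_1,\dots,y_m$ of the components it meets, together with a finite \emph{pattern}. The pattern specifies the kind of each component, the entries of $\bar a$ lying in it, and their prefixes $1$ or $0^{k+1}1$. For a fixed pattern, the possible $(y_1,\dots,y_m)$ form a locally closed set $P\subseteq Y_\D^m$. Indeed, $P$ is defined by finitely many conditions of the forms $y_i\notin D_k$, $y_i\in D_k$ and $y_i\neq y_j$.

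Fix a countable dense set $Q\subseteq\cantor\setminus\bigcup_kD_k$. Let $A(\bar a)$ be the union of $\{0^\om\}$, the components meeting $\bar a$, and the stars $S_q$ for $q\in Q\setminus\{y_1,\dots,y_m\}$.

We check that $A(\bar a)$ is existentially closed in $\M_\D$. Let $\psi(\bar b,\bar c)$ hold, with $\psi$ quantifier-free and $\bar b$ in $A(\bar a)$. For each component outside $A(\bar a)$ that meets $\bar c$, choose $q\in Q$ so close to its base that the digits mentioned in $\psi$ are unaffected. Choose these $q$ different from each other, from the $y_i$, and from the bases of the components meeting $\bar b\bar c$. In the entries of $\bar c$ from that component, replace the base by $q$. The new entries lie in $A(\bar a)$. Equality and $R_\D$ are unchanged on the tuple, so $\psi$ still holds.

Suppose that we are given the pattern and enumerations of the sets $\nbase(y_i)$. The conditions $y_i\notin D_k$ and $y_i\neq q$ are open. So, with an oracle for $Q$, we can enumerate $A(\bar a)$ without repetitions and compute its atomic diagram. By existential closure we can then enumerate the existential type in $\M_\D$ of each tuple from $A(\bar a)$. The tuples from $A(\bar a)$ extending $\bar a$ form a record for $\bar a$, and we have presented it uniformly.

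If $Y_\D\in\LL(\N)$, then $\N$ lists the sum of the sets $P$ over all patterns. So $\M_\D\gle\N$ by Lemma \ref{lem:copy}. This applies to $\N=\B$, since countably many Borel sets can be made open in a finer Polish topology.

Each existential fact about $\bar a$ was obtained from finitely many open conditions on the $y_i$. So $(y_1,\dots,y_m)\mapsto\bar a$ is continuous from $P$ to $T_{|\bar a|}(\M_\D)$. The ranges of these maps cover all tuples, and (2) follows by taking preimages of locally closed sets.
\end{proof}

\subsection{The depth of a refinement}

\begin{definition}
Let $\tau$ be a refinement of a compact metrizable space $K$. By recursion on $\alpha<\om_1$, we say that $K$ has \emph{depth at most $\alpha$} if there are countably many closed sets $E_i\subseteq K$ such that:
\begin{enumerate}
\item each $E_i$, with the induced topologies, has depth less than $\alpha$;
\item for each $x\in K$, every $\tau$-neighborhood of $x$ contains $U\setminus\bigcup_iE_i$ for some ordinary neighborhood $U$ of $x$.
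\end{enumerate}
We call the $E_i$ \emph{exceptional sets}. We say that $K$ \emph{has a depth} if this holds for some $\alpha$.
\end{definition}

Depth $0$ means that the topologies agree. If $\D$ is scattered, then $Y_\D$ has depth at most $1$, with singletons as exceptional sets.

\begin{lemma}\label{lem:depth}
\leavevmode
\begin{enumerate}
\item Depth does not increase on passing to a closed subset, or to the image under a map that is continuous for both the ordinary and the refined topologies.
\item The depth of a product of two spaces is at most the natural sum of their depths.
\item If $K$ has a depth, $F\subseteq K$ is $\tau$-closed and $g:F\to\baire$ is $\tau$-continuous, then $g[F]$ is contained in a $K_\sigma$ subset of $\baire$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part is proved by induction on the depth.

(1) For a closed subset, take the traces of the $E_i$. For the image under $g$, take the sets $g[E_i]$. If $W$ is a refined open neighborhood of $y\in g[K]$, then the fiber of $y$ has an ordinary neighborhood contained in $g^{-1}[W]\cup\bigcup_iE_i$. By compactness that neighborhood contains $g^{-1}[U]$ for some ordinary neighborhood $U$ of $y$. Then $U\setminus\bigcup_ig[E_i]\subseteq W$.

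(2) In $K\times K'$ take the exceptional sets $E_i\times K'$ and $K\times E'_j$.

(3) Fix $n$. Each point of $K$ has a $\tau$-neighborhood on whose intersection with $F$ the value $g(x)(n)$ is constant. So it has an ordinary neighborhood $U$ such that $g(x)(n)$ is constant on $(U\cap F)\setminus\bigcup_iE_i$. By compactness $g(x)(n)$ is bounded on $F\setminus\bigcup_iE_i$. As $n$ was arbitrary, the image of this set has compact closure. The induction hypothesis applies to each $F\cap E_i$.
\end{proof}

\begin{corollary}\label{cor:below}
If $Y_\D$ has a depth, then $\M_\D\glt\B$.
\end{corollary}

\begin{proof}
The sets $D_k$ are $G_\delta$, so every open subset of $Y_\D^m$ is $K_\sigma$ in the ordinary topology. Hence a locally closed subset of $Y_\D^m$ is a countable union of sets $K\cap F$, with $K$ compact in the ordinary topology and $F$ closed in $Y_\D^m$. By Lemma \ref{lem:depth}, its continuous images in $\baire$ are contained in $K_\sigma$ sets. So $\baire\notin\LL(\M_\D)$ by Lemma \ref{lem:coding}(2), while $\M_\D\gle\B$.
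\end{proof}

\subsection{The least example}

For $s=(s_0,\dots,s_{l-1})\in\om^{<\om}$ put
\[
[s]=0^{s_0}1\cdots0^{s_{l-1}}10^\om,\qquad D_s=\{[s\fr j]:j\in\om\}.
\]
Thus $D_s$ is a sequence converging to $[s]$, with its limit omitted. Let $\D_{\min}$ enumerate the sets $D_s$ for $s$ of \emph{even} length. This is a scattered family. Write $Y_{\min}$ and $\M_{\min}$ for the associated space and expansion.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each $D_s$ is the difference of the closed sets $D_s\cup\{[s]\}$ and $\{[s]\}$. So on the open set where the second coordinate is not $0^\om$, the relation of $\M_{\min}$ is a Boolean combination of three relatively closed sets. It is empty elsewhere. By Corollary \ref{cor:below} we have $\M_{\min}\glt\B$.

Suppose that $\M_{\min}\gle\C$. Then $Y_{\min}$ is $K_\sigma$. By the Baire category theorem, the two topologies agree on some nonempty clopen subset of $\cantor$. This subset contains $[s]$ for some $s$ of even length, and all but finitely many points of $D_s$. But $\cantor\setminus D_s$ is a neighborhood of $[s]$ in $Y_{\min}$, a contradiction. Hence $\M_{\min}$ is intermediate.

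Now let $\M$ be any expansion of $\C$ with $\M\ngle\C$. By Theorem \ref{thm:char}(3), some $T_n(\M)$ is not $K_\sigma$. Let $\tau$ be its topology, and let $F=F_\infty\neq\emptyset$. Call $p\in F$ \emph{singular} if it has a $\tau$-open neighborhood $W$ such that $p$ is in the ordinary closure of $F\setminus W$. No nonempty relatively clopen subset of $F$ is $\tau$-compact. So $F$ is perfect, and the singular points are dense in $F$.

We may therefore choose, by recursion on $s\in\om^{<\om}$, points $p_s\in F$ and clopen sets $U_s\ni p_s$ of diameter at most $2^{-|s|}$ as follows.
\begin{itemize}
\item The sets $U_{s\fr j}$, $j\in\om$, are pairwise disjoint subsets of $U_s\setminus\{p_s\}$ converging to $p_s$.
\item If $|s|$ is even, then $p_s$ is singular with a witness $W_s$, and $p_{s\fr j}\notin W_s$ for all $j$.
\end{itemize}
The closure $K$ of $\{p_s:s\in\om^{<\om}\}$ is a Cantor set, and $p_s\mapsto[s]$ extends to a homeomorphism $h:K\to\cantor$. For $|s|$ even,
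\[
K\setminus h^{-1}[D_s]=(K\cap W_s)\cup\big(K\setminus h^{-1}[D_s\cup\{[s]\}]\big),
\]
which is $\tau$-open in $K$. So $h$ is continuous from the closed subset $K$ of $T_n(\M)$ onto $Y_{\min}$. By Lemma \ref{lem:coding}(1), $\M_{\min}\gle\M$.
\end{proof}

The next result is not needed later. It shows that the decomposition of first-level Borel functions given in \cite{GKN} remains true for type maps, although the pieces cannot be taken closed.

\begin{proposition}\label{prop:gap}
Let $\M$ be intermediate. Then every $T_n(\M)$ has a depth, and $t_n$ is decomposable into countably many continuous functions with $G_\delta$ domains. In particular there is an oracle $z$ such that $t_n(\bar x)$ is recursively enumerable in $\bar x\oplus z$ for all $\bar x$.
\end{proposition}

\begin{proof}
Let $\tau$ be the topology of $T_n(\M)$. Call a closed set \emph{good} if it has a depth, and \emph{bad} otherwise. A closed set covered by countably many good sets is good.

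Let $F$ be bad. Then there are $x\in F$ and a basic $\tau$-open $W\ni x$ such that, for no clopen $U\ni x$, is $(F\cap U)\setminus W$ covered by countably many good sets. Otherwise the covers for the countably many relevant pairs $(U,W)$ would supply exceptional sets for $F$. By Theorem \ref{thm:char}(2) each $(F\cap U)\setminus W$ is $F_\sigma$, so it contains bad closed sets of arbitrarily small diameter.

If the whole space is bad, we iterate this. We obtain clopen sets $U_s$ and points $p_s$ arranged as in the first item of the preceding proof. We also obtain $\tau$-open sets $W_s\ni p_s$ and bad closed sets $F_s$, with $p_s\in F_s\subseteq U_s$ and $F_{s\fr j}\subseteq F_s\setminus W_s$. The $\tau$-open set $\bigcup_s(W_s\cap U_s)$ meets the Cantor set $\overline{\{p_s\}}$ exactly in the countable dense set $\{p_s\}$. It is therefore not $G_\delta$, contrary to Theorem \ref{thm:char}(2).

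Finally, the two topologies agree off the union of the exceptional sets. The decomposition follows by induction on the depth, and $z$ codes the countably many continuous pieces.
\end{proof}

\section{Borel transition in the codes and further intermediate degrees}\label{sec:transition}

For a compact metrizable $K$ and a set $A$, consider the derivative
\[
\partial_A(F)=\overline{F\cap A}\cap\overline{F\setminus A}
\]
on closed subsets of $K$. If $A\cap K$ is $\bD^0_2$, its iterates $\partial_A^\alpha(K)$ become empty at a countable stage. Let $\rho_K(A)$ be the least such stage. This is a variant of the separation rank of \cite{KL}. It is unchanged by complementing $A$, and does not increase when $K$ is replaced by a closed subset.

\begin{lemma}\label{lem:rank}
\leavevmode
\begin{enumerate}
\item If $g:K\to L$ is a continuous surjection of compact metrizable spaces and $A\subseteq L$ is $\bD^0_2$, then $\rho_L(A)\leq\rho_K(g^{-1}[A])$.
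\item For every $\gamma<\om_1$, each nonempty clopen subset of $\cantor$ contains a countable compact set $L$ with a subset $A$ such that $\rho_L(A)>\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K_\alpha$ and $L_\alpha$ be the iterated derivatives. We show by induction that $L_\alpha\subseteq g[K_\alpha]$. Limit stages follow from compactness. Let $y\in L_{\alpha+1}$, and assume by symmetry that $y\in A$. Choose $y_i\in L_\alpha\setminus A$ converging to $y$, and lift them to points of $K_\alpha$. Any accumulation point of the lifts lies in $K_{\alpha+1}$ and is mapped to $y$.

(2) Let $L$ be a copy of $\om^\gamma+1$, and let $A$ consist of its points of even Cantor-Bendixson rank. By induction, $\partial_A^\alpha(L)$ contains the $\alpha$-th Cantor-Bendixson derivative of $L$.
\end{proof}

The first half of the next proof is the argument of \cite{GKN} for the Borel transition in the codes, which does not need the range to be metrizable.

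\begin{lemma}[The Boundedness Lemma]\label{lem:bound}
Let $\M\glt\B$ be an expansion of $\C$. There is $\gamma(\M)<\om_1$ such that $\rho_{X^n}(W)\leq\gamma(\M)$ for all $n$ and all open $W\subseteq T_n(\M)$.
\end{lemma}

\begin{proof}
It is enough to bound the ranks for a fixed $n$. For $S\subseteq\om$ let $W_S=\{\bar x:t_n(\bar x)\cap S\neq\emptyset\}$. These are all the open subsets of $T_n(\M)$. By Theorem \ref{thm:char}, the set $\{(S,\bar x):\bar x\in W_S\}$ is $\Delta^1_1(\varepsilon)$ for some real $\varepsilon$, and each $W_S$ is $\bD^0_2$.

Louveau's theorem \cite{Louveau} says that a $\Delta^1_1(a)$ set which is $\bS^0_2$ has a $\bS^0_2$-code in $\Delta^1_1(a)$. So $W_S$ and its complement have such codes in $\Delta^1_1(\varepsilon,S)$. The relation ``$c$ is a pair of codes for $W_S$ and its complement'' is $\Pi^1_1(\varepsilon)$. By the $\Delta^1_1$-selection principle \cite[p.~367]{Louveau}, the codes can be chosen as a Borel function of $S$. Thus there are compact sets $C_j(S)$ and $C'_j(S)$, depending in a Borel way on $S$, whose unions are $W_S$ and its complement respectively.

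It follows that the map
\[
(S,F)\mapsto\partial_{W_S}(F)=\overline{\textstyle\bigcup_j(F\cap C_j(S))}\cap\overline{\textstyle\bigcup_j(F\cap C'_j(S))}
\]
is Borel. For a Borel parametrized derivative on compact sets, the length of the derivation is a coanalytic rank on the set of pairs $(S,F)$ whose derivation ends in $\emptyset$ \cite[34.10]{Kechris}. Such a rank is bounded on every analytic subset of that set \cite[35.23]{Kechris}. Apply this to the set of all pairs $(S,X^n)$.
\end{proof}

We will use the following consequence of Lemma \ref{lem:JR} and the Baire category theorem.

\begin{itemize}
\item[($\dagger$)] Suppose that $Y_\D$ is a countable union of continuous images of locally closed subsets of refinements whose open sets are all $\bD^0_2$. Then there are a compact subset $K$ of one of the underlying spaces and a map $g:K\to\cantor$, continuous for both the ordinary and the refined topologies, such that $g[K]$ contains a nonempty clopen set.
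\end{itemize}

\begin{proposition}\label{prop:unbounded}
For each $\gamma<\om_1$ there is a scattered family $\D$ such that $\M_\D\ngle\M$ for every expansion $\M\glt\B$ of $\C$ with $\gamma(\M)\leq\gamma$.
\end{proposition}

\begin{proof}
In the $k$-th basic clopen set choose a countable compact $L_k$ and $D_k\subseteq L_k$ with $\rho_{L_k}(D_k)>\gamma$. Subsets of countable compact sets are $G_\delta$, so this is a scattered family. Suppose that $Y_\D\in\LL(\M)$. By ($\dagger$) we get a compact $K\subseteq X^n$ and a map $g$, continuous in both senses, with $L_k\subseteq g[K]$ for some $k$. Shrink $K$ so that $g[K]=L_k$. The set $K\setminus g^{-1}[D_k]$ is the trace on $K$ of an open subset of $T_n(\M)$. So Lemmata \ref{lem:rank} and \ref{lem:bound} give $\rho_{L_k}(D_k)\leq\gamma(\M)\leq\gamma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
\emph{The chain.} We define scattered families $\D^\alpha$ by recursion on $\alpha<\om_1$. By Corollary \ref{cor:below}, each $\M_{\D^\alpha}$ will be strictly below $\B$. Choose $\gamma$ larger than $\alpha$, $\gamma(\C)$ and all $\gamma(\M_{\D^\beta})$ for $\beta<\alpha$. In pairwise disjoint clopen sets, place copies of all the $\D^\beta$ for $\beta<\alpha$, and a copy of the family given by Proposition \ref{prop:unbounded} for $\gamma$. Let $\D^\alpha$ enumerate all these sets.

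The spaces of the copied families are clopen subspaces of $Y_{\D^\alpha}$. By Lemma \ref{lem:coding}(1) and the choice of $\gamma$, the expansion $\M_{\D^\alpha}$ is strictly above $\C$ and all its predecessors. It is not reducible to an intermediate $\M$ with $\gamma(\M)\leq\alpha$. So the chain has no intermediate upper bound.

\emph{The incomparable pair.} Call a family $\D$ \emph{$d$-deep} if $Y_\D$ has a depth, but no nonempty ordinary clopen subset of it has depth less than $d$. The family of empty sets is $0$-deep.

Let $(U_k)$ list the basic clopen sets, each infinitely often. Choose pairwise disjoint nowhere dense Cantor sets $C_k\subseteq U_k$ and points $x_k\in C_k$. Partition $C_k\setminus\{x_k\}$ into Cantor sets $E_{k,j}$, clopen in $C_k$, that converge to $x_k$. Given $d_k$-deep families $\D^{(k)}$, form a new family consisting of the sets $C_k\setminus\{x_k\}$ together with a copy of $\D^{(k)}$ inside each $E_{k,j}$. In the new space each $E_{k,j}$ is a copy of $Y_{\D^{(k)}}$. So the new space has a depth, with the $E_{k,j}$ as exceptional sets.

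We claim that $U_k$ does not have depth at most $d_k$ in the new space. The complement of $C_k\setminus\{x_k\}$ is a refined neighborhood of $x_k$. So if the claim failed, some $E_{k,j}$ would be covered by countably many closed sets of depth less than $d_k$. By the Baire category theorem, one of them would contain a nonempty clopen subset of $E_{k,j}$. This contradicts the choice of $\D^{(k)}$.

Taking all $d_k=d$, we pass from a $d$-deep family to a $(d+1)$-deep one. Now let $d_k=k$. We obtain a family $\mathbf E$ such that $Y_{\mathbf E}$ has a depth, but no nonempty clopen subset has finite depth. By Corollary \ref{cor:below}, $\M_{\mathbf E}\glt\B$. By Proposition \ref{prop:unbounded}, there is a scattered $\D$ with $\M_\D\ngle\M_{\mathbf E}$.

Suppose that $\M_{\mathbf E}\gle\M_\D$. The open subsets of $Y_\D^m$ pull back under $1x\mapsto x$ to open subsets of $T_m(\M_\D)$, so they are $\bD^0_2$ by Theorem \ref{thm:char}(2). By Lemma \ref{lem:coding}(2) and ($\dagger$), a nonempty clopen subset of $Y_{\mathbf E}$ is contained in the image of a compact subset of some $Y_\D^m$ under a map continuous in both senses. By Lemma \ref{lem:depth} it has depth at most $m$, a contradiction. So $\M_\D$ and $\M_{\mathbf E}$ are incomparable. In particular neither is reducible to $\C$, and both are intermediate.
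\end{proof}

\section{The case of Baire space}\label{sec:baire}

Let $\Tr$ be the Polish space of trees on $\om$, and let $\WF$ be the set of well-founded trees. Sets of reals carry their ordinary topology.

\begin{lemma}\label{lem:BC}
Let $\M$ be an expansion of $\B$.
\begin{enumerate}
\item $\BC\gle\M$ if and only if $\WF\in\LL(\M)$.
\item If $\LL(\M)$ contains a coanalytic set which is not Borel, then $\WF\in\LL(\M)$.
\item $\M\gle\BC$ if and only if every existentially definable set of $\M$ is $\bD^1_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every coanalytic subset of $\baire$ is homeomorphic to a closed subset of $\baire\times\WF$, namely the graph of a continuous reduction to $\WF$. So if $\LL(\N)$ contains $\baire$ and $\WF$, it contains all $\bS^1_2$ subsets of $\baire$. This applies to $\N=\BC$. Indeed, $\BC$ bounds the expansion of $\B$ by the relation ``$y$ is a branch of the tree coded by $x$'', and that expansion lists both spaces.

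(1) The forward implication follows from what we have just shown. The existentially definable sets of $\BC$ are analytic, so Corollary \ref{cor:upper}(2) gives the converse.

(2) Let $A=\{x:T_x\in\WF\}$ be the given set, with $x\mapsto T_x$ continuous. Since $A$ is not Borel, the ranks of the trees $T_x$ for $x\in A$ are unbounded in $\om_1$. Hence $T\in\WF$ if and only if there are $x\in A$ and a strictly increasing map $T\to T_x$. This exhibits $\WF$ as a projection of a closed subset of $\Tr\times A\times\baire$.

(3) The backward implication is Corollary \ref{cor:upper}(2). Conversely, if $\M\gle\BC$, then every open or closed subset of $T_n(\M)$ lies in $\LL(\BC)$. The open subsets of $T_m(\BC)$ are analytic. So a continuous map from a locally closed subset of $T_m(\BC)$ to $X^n$ has its graph in the $\sigma$-algebra generated by the analytic sets, and its range is $\bS^1_2$. Thus the existentially definable sets of $\M$ and their complements are $\bS^1_2$.
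\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:baire}]
Suppose that $\M$ is an expansion of $\B$ with $\B\glt\M\gle\BC$. By Theorem \ref{thm:char}(1), some existentially definable set $W$ is not Borel. Both $W$ and its complement belong to $\LL(\M)$.

(1) If the relations of $\M$ are Borel, then $W$ is analytic. Lemma \ref{lem:BC}, applied to the complement of $W$, gives $\BC\gle\M$.

(2) In general $W$ is $\bD^1_2$ by Lemma \ref{lem:BC}(3). By Wadge's lemma, either $W$ is analytic or $\WF$ reduces continuously to $W$. The first case was treated in (1). In the second case $\WF$ is homeomorphic to a closed subset of $\Tr\times W$, and again $\BC\gle\M$.

(3) Assume $V=L$. Let $I_n$ be the set of injective $n$-tuples from $\baire$. For $A\subseteq\baire$ put $A^1=A$ and $A^0=\baire\setminus A$, and for $e\in2^n$ put $A^e=\prod_{i<n}A^{e(i)}$. We construct a $\bD^1_2$ set $A$ with the following Bernstein-type property.

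\begin{itemize}
\item[($\ddagger$)] If $n\geq1$, $e\in2^n$, and $H\subseteq I_n$ is analytic and disjoint from $A^e$, then there is a countable $Z\subseteq\baire$ such that every tuple in $H$ has an entry in $Z$.
\end{itemize}

List the triples consisting of $n$, $e$ and a code for an analytic $H\subseteq I_n$ in the order $<_L$. Before stage $\alpha<\om_1$, countably many reals have been assigned to $A^0$ or $A^1$. If the $\alpha$-th set $H$ contains a tuple with no assigned entry, take the $<_L$-least such tuple and assign its entries according to $e$. Then assign the $<_L$-least unassigned real to $A^1$. Every real is eventually assigned, and ($\ddagger$) holds.

Membership in $H$, and the existence of a tuple in $H$ avoiding a given countable set, are $\Sigma^1_1$ statements about the codes. So if $L_\beta$ satisfies a sufficiently large finite fragment of ZFC, it computes correctly all the stages that are countable in it. Hence $x\in A^i$ if and only if some such countable $L_\beta$ assigns $x$ to $A^i$. This is a $\Sigma^1_2$ condition, so $A$ is $\bD^1_2$.

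Let $\M=(\B,A)$. By ($\ddagger$) for $n=1$, both $A$ and its complement meet every uncountable analytic set. So $A$ is not Borel, and $\B\glt\M$. Both sets are dense, so $\M$ eliminates quantifiers. It follows from Lemma \ref{lem:BC}(3) that $\M\gle\BC$. It also follows that each $T_n(\M)$ is a finite sum of copies of sets $I_m\cap A^e$ with their ordinary topologies.

\begin{claim}
Let $G\subseteq I_n$ be Borel, and let $g:G\to\Tr$ be continuous with $g[G\cap A^e]\subseteq\WF$. Then the ranks of the trees in $g[G\cap A^e]$ are bounded below $\om_1$.
\end{claim}

We prove the claim by induction on $n$, the case $n=0$ being trivial. The analytic set $H=\{\bar x\in G:g(\bar x)\notin\WF\}$ misses $A^e$. Let $Z$ be given by ($\ddagger$). The tuples in $G$ with no entry in $Z$ form a Borel set whose image is an analytic subset of $\WF$, so the ranks are bounded there. Every other tuple of $G\cap A^e$ lies in one of the countably many sections $x_i=a$ with $a\in Z\cap A^{e(i)}$. The induction hypothesis applies to each of these sections. This proves the claim.

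A continuous map from a locally closed subset of $I_n\cap A^e$ to $\Tr$ extends continuously to a $G_\delta$ set $G\subseteq I_n$ whose trace on $A^e$ is the original domain \cite[3.8]{Kechris}. By the claim, if its range lies in $\WF$, then the ranks on that range are bounded. Countably many such ranges cannot cover $\WF$. Hence $\WF\notin\LL(\M)$, and $\BC\ngle\M$ by Lemma \ref{lem:BC}(1).
\end{proof}

\section{Two remaining questions}

The intermediate expansions constructed here are separated by two ordinal invariants, the depth and the rank $\rho$. These invariants do not by themselves give an infinite antichain or an infinite descending chain.

\begin{question}
Are the intermediate expansions of $\C$ well-quasi-ordered by $\gle$?
\end{question}

In Theorem \ref{thm:baire}(2), determinacy was used only to show that a non-Borel $\bD^1_2$ set, together with its complement, lists $\WF$. We do not know whether this conclusion needs large cardinals.

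\begin{question}
What is the consistency strength of the statement that no expansion of $\B$ lies strictly between $\B$ and $\BC$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AKKMS} U.~Andrews, J.~F. Knight, R.~Kuyper, J.~S. Miller and M.~I. Soskova, \emph{Expanding the reals by continuous functions adds no computational power}, J. Symb. Log. 88 (2023).

\bibitem{AMSS} U.~Andrews, J.~S. Miller, N.~Schweber and M.~Soskova, \emph{Complexity profiles and generic Muchnik reducibility}, Adv. Math. 436 (2024).

\bibitem{AKMS} C.~Ash, J.~Knight, M.~Manasse and T.~Slaman, \emph{Generic copies of countable structures}, Ann. Pure Appl. Logic 42 (1989), 195--205.

\bibitem{DGM} R.~Downey, N.~Greenberg and J.~S. Miller, \emph{Generic Muchnik reducibility and presentations of fields}, Israel J. Math. 216 (2016), 371--387.

\bibitem{GKN} V.~Gregoriades, T.~Kihara and K.~M. Ng, \emph{Turing degrees in Polish spaces and decomposability of Borel functions}, J. Math. Log. 21 (2021).

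\bibitem{IK} G.~Igusa and J.~F. Knight, \emph{Comparing two versions of the reals}, J. Symb. Log. 81 (2016), 1115--1123.

\bibitem{IKS} G.~Igusa, J.~F. Knight and N.~Schweber, \emph{Computing strength of structures related to the field of real numbers}, J. Symb. Log. 82 (2017), 137--150.

\bibitem{JR} J.~E. Jayne and C.~A. Rogers, \emph{First level Borel functions and isomorphisms}, J. Math. Pures Appl. 61 (1982), 177--205.

\bibitem{Kechris} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{KL} A.~S. Kechris and A.~Louveau, \emph{A classification of Baire class 1 functions}, Trans. Amer. Math. Soc. 318 (1990), 209--236.

\bibitem{KMS} J.~Knight, A.~Montalb\'an and N.~Schweber, \emph{Computable structures in generic extensions}, J. Symb. Log. 81 (2016), 814--832.

\bibitem{Louveau} A.~Louveau, \emph{A separation theorem for $\Sigma^1_1$ sets}, Trans. Amer. Math. Soc. 260 (1980), 363--378.

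\bibitem{MM} A.~Macintyre and D.~Marker, \emph{Degrees of recursively saturated models}, Trans. Amer. Math. Soc. 282 (1984), 539--554.

\bibitem{Miller} J.~S. Miller, \emph{Generic Muchnik reducibility}, lecture abstract, \texttt{www.mathnet.ru/PresentFiles/36533/Miller\_Abstract.pdf}.

\end{thebibliography}

\end{document}
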